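\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\spn}{span}

\title[Discrete subgroups of normed spaces are free]
{Discrete subgroups of normed spaces are free:\\ a proof without cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Stepr\=ans' theorem that every
discrete subgroup of a normed space is free abelian. Earlier proofs settle
the countable case first and then argue by induction on the cardinality of
the group. We construct a basis directly, finitely many vectors at a time,
from one pigeonhole lemma and the binary ordering of finite sets.
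\end{abstract}

\maketitle

\section{Introduction}

An additive subgroup $A$ of a normed space is \emph{discrete} if the norms of
its nonzero elements are bounded away from $0$.

\begin{theorem}
Every discrete subgroup $A$ of a normed space $X$ is a free abelian group.
\end{theorem}

\subsection*{Previous proofs}
The countable case is due to Lawrence \cite{L} and Zorzitto \cite{Z}; see also
Ancel, Dobrowolski and Grabowski \cite[Theorem~1.1]{ADG}. Stepr\=ans \cite{S}
proved the general case, in the equivalent language of discretely normed
groups, using the pressing-down lemma and Shelah's singular compactness
theorem. Kania and Kostana \cite{KK} gave a proof by elementary submodels and
singular compactness. The simplest proof we know of is that of De Bernardi,
Russo and Somaglia \cite[Theorem~5.6]{DRS}. They translate the argument of
\cite{KK} into an elementary transfinite induction, which needs neither
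submodels nor singular compactness.

All three proofs of the general case are inductions on $|A|$. The scheme of
\cite{KK} and \cite{DRS} is as follows.
\begin{enumerate}
\item Treat countable groups separately.
\item Enlarge a given subspace, with control of its size, until $A$ is
discrete modulo it.
\item Use this to exhaust an uncountable $A$ by a continuous chain of
subgroups of smaller cardinality.
\item Apply the inductive hypothesis in the quotient normed spaces, and glue
the resulting bases.
\end{enumerate}

\subsection*{What is new}
The theorem is known; our contribution is a proof with no induction on
cardinality. There is no separate countable case, no infinite closing-off
procedure and no cardinal estimate. We work with one group and one norm, start
from an arbitrary well-ordering of $A$, and run a single recursion which adds
finitely many vectors at each step. The only structure theorem used is that
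finitely generated torsion-free abelian groups are free. Even the case
$X=\R^n$ is proved rather than assumed.

It is remarked in \cite{KK} that the step-by-step proof for countable groups
breaks down at step $\omega$ if one tries to continue it transfinitely. Our
observation is that it can be continued if the steps are indexed by the finite
subsets of $A$, ordered like binary numerals. The pigeonhole lemma behind the
countable case is then all the geometry one needs, and the limit steps are
controlled by an ordinary induction on the number of elements of the index.

\subsection*{Sources of the ideas}
The lemma below is the classical box principle for lattices, taken modulo a
subspace; compare \cite[Proposition~3.11]{vG}, and \cite[Lemma~3.1]{KK} for the
use of one third of the separation constant. A lexicographic order on finite
sets appears in Bergman's proof \cite{B} of N\"obeling's theorem. The idea of
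arranging a recursion so that every initial segment consists of finitely many
directed pieces comes from Davies' trees \cite{D} and Milovich's long
approximation sequences \cite[Lemma~2.4]{M}. No result of these papers is used.

\section{The pigeonhole lemma}

We regard $X$ as a real space; subspaces need not be closed. For $P\subseteq X$
let $\Z P$ and $\R P$ be the subgroup and the subspace generated by $P$. Let
$d(x,W)$ be the distance from $x$ to $W$. For a subspace $W$ and a finite set
$P\subseteq A$ put
\begin{align*}
\delta(W)&=\inf\bigl(\{1\}\cup\{d(a,W):a\in A\setminus W\}\bigr),\\
N(W,P)&=\{a\in A: d(a,W+\R P)<\delta(W)/3\}.
\end{align*}
Thus every $a\in A$ with $d(a,W)<\delta(W)$ lies in $W$, and discreteness says
that $\delta(\{0\})>0$. If $\delta(W)=0$, then $N(W,P)$ is empty.

\begin{lemma}
If $\delta(W)>0$ and $P\subseteq A$ is finite, then
\begin{enumerate}
\item[(a)] $N(W,P)$ meets only finitely many cosets of $W+\Z P$;
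\item[(b)] $\delta(W+\R P)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=\delta(W)$. Cover the compact set
$K=\{\sum_{p\in P}t_pp:0\le t_p\le1\}$ by finitely many sets, say $n$, of
diameter less than $\delta/3$. Write each $a\in N(W,P)$ as
\[
a=w+z+k+e,\qquad w\in W,\quad z\in\Z P,\quad k\in K,\quad \|e\|<\delta/3 .
\]
Suppose that for two such elements $a,a'$ the points $k,k'$ lie in the same set
of the cover. Then $(a-z)-(a'-z')$ is an element of $A$ at distance less than
$\delta$ from $W$, so it lies in $W$. Hence $N(W,P)$ meets at most $n$ cosets
of $W+\Z P$, which is (a).

If $a\in A$ and $d(a,W+\R P)<\delta/(3n)$, then $0,a,\dots,na$ all belong to
$N(W,P)$. Two of them lie in the same coset, so $ja\in W+\Z P$ for some
$1\le j\le n$, and $a\in W+\R P$. This gives~(b).
\end{proof}

\section{Proof of the theorem}

Well-order $A$ in any way. The letters $F,G,H$ will denote finite subsets of
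$A$. We compare distinct ones like binary numerals:
\[
H<F\quad\Longleftrightarrow\quad
\text{the largest element of the symmetric difference $H\triangle F$ lies in $F$.}
\]
This is a well-ordering.\footnote{It is the usual ordering that defines the
ordinal power $2^\alpha$. In an infinite strictly decreasing sequence of finite
sets the maxima would be eventually constant. Take such a sequence with this
eventual maximum least possible. Deleting it from each set in a tail gives a
decreasing sequence with a smaller eventual maximum, a contradiction.}
Note that $H\subsetneq F$ implies $H<F$.

\subsection*{Step 1: the recursion}
We choose finite sets $S_F$ with $F\subseteq S_F\subseteq A$. Given $S_H$ for
all $H<F$, put
\[
W_F=\spn\bigcup_{H<F}S_H,\qquad P_F=\bigcup_{H\subsetneq F}S_H .
\]
The set $P_F$ is finite. Let $S_F$ consist of the elements of $F\cup P_F$ and,
for each $G\subsetneq F$, one element of $N(W_G,P_F)$ from each coset of
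$W_G+\Z P_F$ that it meets. Then $S_F$ is finite by part~(a) of the lemma (a
set $G$ with $\delta(W_G)=0$ would contribute nothing), and
\begin{equation}\label{eq:absorb}
N(W_G,P_F)\subseteq W_G+\R S_F\qquad\text{whenever }G\subsetneq F. \tag{$*$}
\end{equation}

\subsection*{Step 2: $\delta(W_F)>0$ for every $F$}
We use induction on the natural number $|F|$. Since $W_\emptyset=\{0\}$, the
case $F=\emptyset$ is the discreteness of $A$. Otherwise let $m=\min F$ and
$G=F\setminus\{m\}$, so that $\delta(W_G)>0$. A set $H$ satisfies $G\le H<F$
exactly when it agrees with $G$ above $m$ and omits $m$. Therefore
\[
W_F=W_G+\spn\bigcup_{H\in\mathcal D}S_H,\qquad\text{where}\quad
\mathcal D=\{G\cup E: E\text{ is a finite set of predecessors of }m\}.
\]
If $m$ has finitely many predecessors, then $\mathcal D$ is finite, and
$\delta(W_F)>0$ by part~(b) of the lemma.

If $m$ has infinitely many predecessors, then any finitely many members of
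$\mathcal D$ are proper subsets of a single member of $\mathcal D$. So each
vector of $W_F$ lies in $W_G+\R P_H$ for some $H\in\mathcal D$ with
$H\supsetneq G$. Consequently, if $a\in A$ and $d(a,W_F)<\delta(W_G)/3$, then
for some such $H$ we have, by \eqref{eq:absorb},
\[
a\in N(W_G,P_H)\subseteq W_G+\R S_H\subseteq W_F .
\]
Thus $\delta(W_F)\ge\delta(W_G)/3>0$.

\subsection*{Step 3: the basis}
Let $A_F=A\cap W_F$ and $A_F^+=A\cap(W_F+\R S_F)$. By Step~2 we have
$A_F^+\subseteq N(W_F,S_F)$, so part~(a) of the lemma shows that the subgroup
$A\cap(W_F+\Z S_F)=A_F+\Z S_F$ has finite index in $A_F^+$. Hence $A_F^+/A_F$
is finitely generated. It embeds in the vector space $X/W_F$, so it is
torsion-free, and therefore free. Lift a basis of it to a set
$B_F\subseteq A_F^+$.

The groups $A_F^+$ increase with $F$, and
\[
A_F^+=A_F\oplus\Z B_F,\qquad A_F=\{0\}\cup\bigcup_{H<F}A_H^+ .
\]
By induction along $<$, the set $\bigcup_{H\le F}B_H$ is a basis of $A_F^+$.
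Every $a\in A$ lies in $S_{\{a\}}\subseteq A_{\{a\}}^+$, so $\bigcup_F B_F$ is
a basis of $A$. \qed

\begin{remark}
Homogeneity of the norm was never used. The proof applies word for word when
$X$ is a real topological vector space and $\|\cdot\|\colon X\to[0,\infty)$ is
a continuous, symmetric, subadditive function that vanishes at $0$ and is
bounded away from $0$ on $A\setminus\{0\}$.
\end{remark}

\end{document}
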